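# Sequences of stable bundles and the Hopf map

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

A holomorphic bundle on a compact complex surface is stable exactly when it carries an irreducible Hermitian-Einstein connection. The existence half of this statement is due to Donaldson [D1] for algebraic surfaces, and to Buchdahl [B1] and Li–Yau [LY] in general. A sequence of such connections need not have a convergent subsequence. As Uhlenbeck [U1], [U2] showed, curvature may concentrate at finitely many points, and the limit then lives on a bundle with smaller second Chern class.

In [B2], Buchdahl proved that this loss can be repaired by blowing up the surface. If $k$ units of charge are lost, a subsequence converges strongly after at most $2k-1$ blowups, provided that the centres may move with the sequence. His proof transplants each concentrated connection to $S^4$, compares it with an instanton through delicate estimates on monads, and finds the centres as eigenvalues of ADHM matrices. Reducible limits require a stabilisation procedure and, in rank 2, a long sheaf-theoretic argument. Later treatments of bubbling produce limits of other kinds: bundles on reducible surfaces [MTT], sheaves on an exceptional plane [C], or torsion-free sheaves in a flat family [Zo].

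This paper gives a short proof of both main theorems of [B2], in which the centres are found by topology. Suppose that curvature concentrates at $0\in\mathbb C^2$. Blow up at a variable point $x$ of the unit ball, and solve the Hermitian-Einstein equation again. The blowup projects to the sphere $\mathbb P_1$ of lines through $x$. If the curvature always concentrated at exactly one point, the image of that point would define, approximately, a map from the ball to $\mathbb P_1$. For $|x|=1$ the point is still $0$, so on the boundary this would be the Hopf map, which does not extend over the ball. For some choice of centres, therefore, the bubble either splits or disappears. No monads, estimates inside the bubble, or stabilisations are needed, and the same argument handles the rank 2 theorem.

The use of moving centres, and the observation that it suffices to stop the charge from staying at one point, come from [B2]. Lemmas 2.3, 2.4(a), 4.3 and 5.1 are versions of auxiliary results in [B2] and [B3], and are proved here. Choosing a parameter by applying topology to a centre of mass is a device of Hersch [H], and centres of mass are also used to build bubble trees [F]. What is new is the application of this device to the centre of a blowup, through the Hopf map.

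## 1. Preliminaries.

Surfaces are connected, and bundles are holomorphic unless stated otherwise. Subsequences are taken without change of notation.

Let $X$ be a compact complex surface with a Gauduchon form $\omega$, that is, a positive $\partial\bar\partial$-closed $(1,1)$-form. The degree, the slope $\mu$ and (semi-)stability are defined using $\omega$. A bundle is *polystable* if it is a direct sum of stable bundles of one slope. A metric, or its Chern connection, is *Hermitian-Einstein* if its curvature satisfies $\sqrt{-1}\,\Lambda F=\lambda\mathbf 1$ with $\lambda$ constant. The *charge* of a bundle $V$ of rank $r$ is
$$C(V)=\Big(c_2-\frac{r-1}{2r}c_1^2\Big)(V).$$
Every Chern connection satisfies
$$\operatorname{tr}(F\wedge F)=\big(|F|^2-|\Lambda F|^2\big)\,d\mathrm{vol}. \tag{1.1}$$
Hence Hermitian-Einstein bundles have non-negative charge, and their *energy* $\int|F|^2$ is bounded when their topological type is fixed and their degree is bounded.

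Let $\pi:\tilde X\to X$ be a composition of $n$ point blowups. Let $e_j$ be the total transform of the $j$-th exceptional curve, so that $e_j\cdot e_l=-\delta_{jl}$. On the $j$-th blowup choose a Chern form of $\mathcal O(-e_j)$ which is positive along the new curve, and let $\sigma_j$ be its pull-back to $\tilde X$. Put
$$\omega_\alpha=\pi^*\omega+\textstyle\sum\alpha_j\sigma_j .$$
Following [B2], call $\alpha\in\mathbb R^n_+$ *suitable* if $\omega_\alpha$ is positive for some such choice. In that case $(\alpha,\varepsilon)$ is suitable on a further blowup for small $\varepsilon>0$. Every line bundle on $\tilde X$ has the form $\pi^*M(\sum m_je_j)$, and its $\omega_\alpha$-degree is
$$\deg M+\textstyle\sum\alpha_jm_j. \tag{1.2}$$
For a bundle $W$ on $\tilde X$, write $W_X=(\pi_*W)^{**}$. By Hartogs' theorem, this is the unique bundle on $X$ which agrees with $W$ off the exceptional divisor.

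Compact surfaces $Y_i$ *converge* to $Y$ if they are the fibres of a proper holomorphic submersion over a convergent sequence of points. A smooth local trivialisation then presents them as one manifold with converging complex structures. Two trivialisations differ by diffeomorphisms tending to the identity, so the choice is immaterial. Near any point of $Y$ there are two holomorphic functions on the total space which are coordinates on all nearby fibres, and the trivialisation can be chosen to preserve them.

Blowing up the diagonal in the fibre square of such a family gives a family containing all one-point blowups of its fibres. Thus $\mathrm{Bl}_{x_i}Y_i\to\mathrm{Bl}_xY$ whenever $x_i\to x$. A *convergent sequence of blowups* is one obtained by iterating this construction. The forms $\sigma_j$ are chosen on the total spaces, so the forms $\omega_\alpha$ converge too, and one symbol is used for all of them.

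Apart from textbook material, four published results are used.

**(I)** On a compact Gauduchon surface, a Hermitian-Einstein bundle is polystable, and a stable bundle has a Hermitian-Einstein metric, unique up to scale ([B1], [LY]; see [LT]).

**(II)** On a compact Hermitian surface with non-empty smooth boundary, every bundle has a unique Hermitian-Einstein metric with prescribed boundary values and prescribed constant $\lambda$. (See [D2] for Kähler metrics and [Za] in general. A conformal change reduces to $\lambda=0$.)

**(III)** Let $V_i$ be Hermitian-Einstein bundles of rank $r$, with bounded constants and bounded energy, on a surface with smoothly converging Hermitian structures. The surface need not be compact. Along a subsequence, there are a finite set $S$, a Hermitian-Einstein bundle $V$ on the whole surface, and isometries $u_i:V\to V_i$ over open sets exhausting the complement of $S$, under which the connections converge in $C^\infty_{\rm loc}$. Moreover
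$$|F_i|^2d\mathrm{vol}\ \rightharpoonup\ |F|^2d\mathrm{vol}+8\pi^2\sum_{p\in S}k_p\delta_p$$
with positive integers $k_p$ ([U1], [U2]; see [DK, §4.4]). Call $V$ the *Uhlenbeck limit*, and the points of $S$ the *bubble points*.

**(IV)** On a compact Gauduchon surface, the slopes of the subsheaves of a bundle $V$ are bounded above. If $V$ is stable, the slopes of its non-zero subsheaves of smaller rank have supremum less than $\mu(V)$ ([B1, Lemma 4]).

Now let $A_i$ be Hermitian-Einstein connections on a fixed unitary bundle $E_{\rm top}$ of rank $r$ over $(X,\omega)$, defining stable bundles $E_i$ of bounded degree. Suppose that they have Uhlenbeck limit $E$, with bubble set $S$, and put
$$k=C(E_{\rm top})-C(E).$$
As is implicit in [B2], $S$ is assumed non-empty. For a complex automorphism $g$, let $g\cdot A$ be the unitary connection with $(0,1)$-part $g\bar\partial_Ag^{-1}$. The two theorems keep their numbers from [B2].

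**Theorem 1.3.** *After passing to a subsequence, the following hold.*

1. *There are blowups $\pi_i:\tilde X_i\to X$, each composed of $n\le 2k-\#S\le 2k-1$ point blowups, which converge to a blowup $\pi:\tilde X\to X$.*
2. *The exceptional divisor of $\pi$ is $\pi^{-1}(S)$.*
3. *For some complex automorphisms $g_i$ of $\pi_i^*E_{\rm top}$, the connections $g_i\cdot\pi_i^*A_i$ converge in $C^\infty$. The limit defines a bundle $\tilde E$ with $(\pi_*\tilde E)^{**}=E$.*
4. *On each compact $K\subset X\setminus S$, $|g_i|+|g_i^{-1}|$ is uniformly bounded. In the gauges in which $A_i$ converges, $g_i$ converges in $C^2(K)$.*
5. *Given any suitable $\alpha$ and any union $T$ of one or more disjoint balls in $X\setminus S$, the $g_i$ can be chosen so that $g_i\cdot\pi_i^*A_i$ is $\omega_\alpha$-Hermitian-Einstein outside $T$.*
6. *If $E$ is stable, then $\tilde E$ and all the $\pi_i^*E_i$ are $\omega_\alpha$-stable for every sufficiently small suitable $\alpha$. The $g_i$ can then be chosen so that $g_i\cdot\pi_i^*A_i$ is $\omega_\alpha$-Hermitian-Einstein everywhere.*

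**Theorem 1.4.** *Suppose also that $b_1(X)$ is even and $r=2$. After passing to a subsequence, the following hold.*

1. *There are blowups $\pi_i:\tilde X_i\to X$, each composed of $n\le 2k-\#S\le 2C(E_{\rm top})-1$ point blowups, which converge to a blowup $\pi:\tilde X\to X$.*
2. *For some suitable $\alpha$ the bundles $\pi_i^*E_i$ are $\omega_\alpha$-stable. Up to gauge, their Hermitian-Einstein connections converge in $C^\infty$ to that of an $\omega_\alpha$-stable bundle $\tilde E$.*
3. *The sheaf $\pi_*\tilde E$ is semi-stable, $\det\tilde E=\pi^*\det E$, and there are non-zero homomorphisms in both directions between $E$ and $(\pi_*\tilde E)^{**}$.*

Section 2 contains three general lemmas on limits, and §3 contains the argument with the Hopf map. That argument is applied to a Dirichlet problem in §4, proving Theorem 1.3. It is applied to the global equation in §5, proving Theorem 1.4. The last two sections are independent of each other.

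## 2. Comparison of limits.

Let $Y_i\to Y$, and let $V_i$ be bundles of rank $r\ge2$ on $Y_i$, all of one topological type. Say that $V_i$ *converges to a bundle $V$ off a finite set $S$* if there are smooth isomorphisms $u_i:V\to V_i$, over open sets exhausting $Y\setminus S$, under which the $\bar\partial$-operators converge in $C^\infty_{\rm loc}$. The convergence is *strong* if $S$ is empty.

Choose frames of $V$ and $V_i$ over a small ball $B$ about a point $p$. On $\partial B$, the map $u_i^{-1}$ defines an element
$$k_p\in\pi_3(GL_r(\mathbb C))=\pi_3(GL_2(\mathbb C))=\mathbb Z.$$
The last identification sends a map to the degree of its first row $S^3\to\mathbb C^2\setminus0$. The integer $k_p$ is the relative second Chern number of $V_i$ over $B$, and in all cases below it is independent of $i$ for large $i$. The cycle $Z=\sum k_p\,p$ is the *defect*, and
$$\deg Z=C(V_i)-C(V). \tag{2.1}$$
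If the $u_i$ are isometries for some metrics, the Chern–Weil formula gives
$$\int_B\operatorname{tr}(F_i\wedge F_i)\ \longrightarrow\ \int_B\operatorname{tr}(F\wedge F)+8\pi^2k_p. \tag{2.2}$$

Write $V_i\to(V,Z)$ if $V_i$ converges to $V$ off $S$ with defect $Z$, and $k_p>0$ for every $p\in S$. By (1.1) and (2.2), Uhlenbeck limits are of this kind, with the multiplicities in (III).

**Lemma 2.3.** *Let $\tau_i$ be the blowup of $Y_i$ at $x_i$, where $x_i\to x$, and let $\tau$ be the blowup of $Y$ at $x$. Suppose that $\tau_i^*V_i\to(V',Z')$, and put $W=V'_Y$. Then the same maps make $V_i$ converge to $W$ off a finite set. The defect $Z_W$ satisfies $Z_W\ge\tau_*Z'$, with equality away from $x$.*

**Proof:** Only the multiplicity at $x$ is in question, so by (2.1) it suffices to show that $C(V')\ge C(W)$. The sheaf $\tau_*\operatorname{End}V'$ has finite colength in $\operatorname{End}W$, and $R^1\tau_*\operatorname{End}V'$ has finite length. Hence $\chi(\operatorname{End}V')\le\chi(\operatorname{End}W)$. By Riemann–Roch, $\chi(\operatorname{End}W)=r^2\chi(\mathcal O)-2rC(W)$, and likewise for $V'$. Since $\chi(\mathcal O)$ is unchanged by blowing up, the inequality follows. ∎

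In the next lemma, $\Omega$ is either the limit of a convergent sequence of compact surfaces or a closed ball in $\mathbb C^2$, and $P$ is a non-empty finite subset of its interior.

**Lemma 2.4.** *Let $h_i,h_i'$ be two metrics on $V_i$, defined over open sets exhausting $\Omega\setminus P$. Suppose that their Chern connections converge on the interior of $\Omega\setminus P$ to those of bundles $V,V'$, under isometries $u_i,u_i'$. Put $\phi_i=u_i^{-1}u_i'$.*

(a) *If $\Omega$ has no boundary, there are $t_i>0$ such that a subsequence of $\phi_i/t_i$ converges in $C^\infty_{\rm loc}(\Omega\setminus P)$ to a non-zero holomorphic map $V'\to V$.*

(b) *Let $\Omega$ be a ball, with Hermitian forms $\omega_i$ converging smoothly on compact subsets of $\Omega\setminus P$. Suppose that $h_i=h_i'$ on $\partial\Omega$, and that $\Lambda_{\omega_i}F$ is uniformly bounded near $\partial\Omega$ for both metrics. Then a subsequence of $\phi_i$ converges in $C^\infty_{\rm loc}$, on the interior of $\Omega\setminus P$, to a holomorphic isomorphism.*

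**Proof:** Regard the identity as a holomorphic section $s_i$ of $\operatorname{Hom}((V_i,h_i'),(V_i,h_i))$. Let $R_i$ be the curvature of this bundle, and put $f_i=\log|s_i|^2$. Then
$$\sqrt{-1}\,\partial\bar\partial f_i\ \ge\ -\langle\sqrt{-1}\,R_is_i,s_i\rangle/|s_i|^2 .$$
Choose disjoint interior coordinate balls $|z|\le2$ about the points of $P$. Let $K_\rho$ be the complement in $\Omega$ of the open balls of radius $\rho$.

If $\rho\le|y|<2$, the complex line through $y$ orthogonal to $y$ meets the ball $|z|\le 2$ in a disc on which $|z|\ge\rho$. The curvature is uniformly bounded there, so $f_i$ plus a fixed multiple of $|z|^2$ is subharmonic on the disc. Hence
$$\sup_{K_\rho}f_i\le\sup_{K_2}f_i+c_\rho. \tag{2.5}$$

For (a), take $t_i=\sup_{K_2}|s_i|$. By (2.5), the maps $\phi_i/t_i$ are locally bounded. They satisfy Cauchy–Riemann equations with convergent coefficients, so a subsequence converges. The norm of the limit has supremum $1$ on $K_2$.

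For (b), put $\Delta_i=\sqrt{-1}\,\Lambda_{\omega_i}\partial\bar\partial$ and $N_i=\sup_{K_1}f_i$. Then $\Delta_if_i\ge-c$ on $K_1$, and $f_i=\log r$ on $\partial\Omega$. Solve $\Delta_i\theta_i=0$ on $K_1$, with $\theta_i=0$ on $\partial\Omega$ and $\theta_i=1$ on the spheres $|z|=1$. The maximum principle gives $f_i\le N_i\theta_i+c'$.

The operators converge, so the strong maximum principle gives a constant $\theta<1$ with $\theta_i\le\theta$ on $K_2$. By (2.5), $N_i\le\theta N_i+c''$. Thus $N_i$ is bounded, and by (2.5) again the $\phi_i$ are locally bounded. By symmetry so are their inverses, and convergence follows as before. ∎

The last lemma is the usual application of the implicit function theorem.

**Lemma 2.6.** *Let $(V,h)$ be a Hermitian-Einstein bundle on a compact Hermitian surface. Assume either that the boundary is non-empty or that $V$ is simple. After a small smooth perturbation of the Hermitian structure of the surface and the holomorphic structure of $V$, there is still a Hermitian-Einstein metric, and it tends to $h$ in $C^\infty$ with the perturbation. In the first case it has the same boundary values as $h$, and any prescribed constant near that of $h$. In the second case the perturbed bundle is simple.*

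**Proof:** Let $A'$ be the Chern connection of $h$ for the perturbed structure. The equation to be solved is $\sqrt{-1}\,\Lambda'F(e^{s/2}\cdot A')=\lambda'\mathbf 1$, with $s$ self-adjoint. At the unperturbed solution its linearisation in $s$ is $L=\sqrt{-1}\,\Lambda\bar\partial_A\partial_A$. This has the symbol of a scalar Laplacian, and so has index zero. Since $\Lambda F=0$ on $\operatorname{End}V$,
$$\sqrt{-1}\,\Lambda\bar\partial\partial|s|^2=2\langle Ls,s\rangle-|d_As|^2 .$$
By the maximum principle, $L$ is invertible under Dirichlet conditions.

Without boundary, consider $(s,t)\mapsto Ls-t\mathbf 1$ on $\{\int\operatorname{tr}s=0\}\times\mathbb R$, which also has index zero. If $Ls=t\mathbf 1$, evaluating the trace at the extrema of $\operatorname{tr}s$ gives $t=0$. Then $s$ is parallel by the maximum principle, hence scalar, hence zero.

In both cases the implicit function theorem in Hölder spaces and elliptic regularity give the solution. Simplicity is an open condition. ∎

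## 3. Choosing the centre.

Let $B=\{|z|\le3\}\subset\mathbb C^2$. For $|x|\le1$, its blowup at $x$ is
$$B_x=\{(z,\ell)\in B\times\mathbb P_1 : z-x\in\ell\}.$$
Let $\tau:B_x\to B$ and $q:B_x\to\mathbb P_1$ be the projections, and regard $\mathbb P_1$ as the unit sphere in $\mathbb R^3$.

**Lemma 3.1.** *For each $i$ and each $|x|\le1$, let $A_{i,x}$ be a Hermitian-Einstein connection over $B_x$ whose density $|F(A_{i,x})|^4d\mathrm{vol}$ depends continuously on $x$. Suppose that every sequence of pairs $(i,x_i)$ with $i\to\infty$ has a subsequence along which $x_i$ converges and $A_{i,x_i}$ has an Uhlenbeck limit on the interior, with all bubble points in $\tau^{-1}(0)$. Then for one such limit, the number of bubble points is different from one.*

**Proof:** Define continuous maps from the closed unit ball to $\mathbb R^3$ by
$$b_i(x)=\int_{B_x\cap\{|z|\le2\}}q\;|F(A_{i,x})|^4\,d\mathrm{vol}.$$
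Suppose that every limit has exactly one bubble point, and consider a convergent sequence with bubble point $y$. A fixed amount of energy enters every neighbourhood of $y$, so $\int|F|^4\to\infty$ by the Cauchy–Schwarz inequality. Outside any neighbourhood of $y$, the curvature stays bounded on the domain of integration. Hence $b_i(x_i)\ne0$ for large $i$, and
$$b_i(x_i)/|b_i(x_i)|\to q(y).$$
If $x_i\to x$ with $|x|=1$, then $y$ is the only point over $0$. In that case $q(y)=H(x)$, where $H:S^3\to\mathbb P_1$ is the Hopf map.

It follows that, for large $i$, the map $b_i$ has no zero and $\langle b_i(x),H(x)\rangle>0$ whenever $|x|=1$. Indeed, a sequence of counterexamples would have a subsequence contradicting the preceding paragraph. Linear interpolation now shows that $H$ is homotopic in $\mathbb R^3\setminus0$ to $b_i|_{S^3}$, which extends over the ball. But the Hopf map is not null-homotopic. ∎

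To measure the progress made, give an effective zero-cycle $Z$ the *weight*
$$w(Z)=2\deg Z-\#\operatorname{supp}Z .$$
This is a non-negative integer, and it vanishes only for $Z=0$.

**Lemma 3.2.** *Let $Z'$ be an effective cycle on a blowup $\tau:Y'\to Y$, with $\tau_*Z'\le Z$. Suppose that, for some $p\in\operatorname{supp}Z$, the number of points of $\operatorname{supp}Z'$ over $p$ is not one. Then $w(Z')<w(Z)$.*

**Proof:** A point of multiplicity $m\ge1$ in $Z$ contributes $2m-1$ to $w(Z)$. If $l$ points of $\operatorname{supp}Z'$ lie over it, they contribute at most $2m-l$ to $w(Z')$, and nothing if $l=0$. Their contribution is therefore at most $2m-1$, and is smaller if $l\neq1$. ∎

## 4. Convergence on blowups.

Give $B_x$ the Kähler metric induced from $\mathbb C^2\times\mathbb P_1$. The connections needed for Lemma 3.1 will be solutions of Donaldson's Dirichlet problem [D2]. Their energy is bounded by a standard Chern–Simons computation, in which pseudoconvexity gives the boundary term the right sign.

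**Lemma 4.1.** *Let $h$ be a metric, with curvature $F$, on a bundle $V$ over $B$. Let $h'$ be a metric on $\tau^*V$ over $B_x$ with $\Lambda F'=0$ and with $h'=h$ on the boundary. Then, for an absolute constant $c$,*
$$\int_{B_x}|F'|^2\le\int_B\operatorname{tr}(F\wedge F)+c\int_{\partial B}|F|^2 .$$

**Proof:** Write $h'=h(g\,\cdot,\cdot)$, so that the two Chern connections differ by $a=g^{-1}\partial_Ag$. By (1.1) and the Chern–Simons formula,
$$\int_{B_x}|F'|^2=\int_B\operatorname{tr}(F\wedge F)+\int_{\partial B}\operatorname{tr}\Big(2a\wedge F+a\wedge d_Aa+\tfrac23a\wedge a\wedge a\Big).$$
Along $\partial B$ we have $g=\mathbf 1$, so $d_Ag=s\,d|z|^2$ there, with $s$ self-adjoint. The restriction of $a$ to the sphere is therefore $\sqrt{-1}\,s\eta$, where $\eta=\operatorname{Im}\partial|z|^2$ is the standard contact form. The boundary integrand becomes
$$2\sqrt{-1}\,\eta\wedge\operatorname{tr}(sF)-|s|^2\,\eta\wedge d\eta .$$
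Since $\eta\wedge d\eta$ is a positive volume form, completing the square gives the result. ∎

The next proposition is the main part of Theorem 1.3. It involves no stability hypothesis.

**Proposition 4.2.** *Let $Y_i\to Y$, and let $V_i\to(V,Z)$ under maps $u_i$. Along a subsequence there are blowups $\pi_i$ of $Y_i$, composed of at most $w(Z)$ point blowups, which converge to a blowup $\pi$ of $Y$ with exceptional divisor $\pi^{-1}(\operatorname{supp}Z)$. The bundles $\pi_i^*V_i$ converge strongly, under maps $\tilde u_i$, to a bundle $\tilde V$ with $\tilde V_Y=V$. Moreover $u_i^{-1}\tilde u_i\to\mathbf 1$ in $C^\infty_{\rm loc}(Y\setminus\operatorname{supp}Z)$.*

**Proof:** Use induction on $w(Z)$, the case $Z=0$ being trivial. Choose $p\in\operatorname{supp}Z$, and coordinates centred at $p$ such that $B$ contains no other point of $\operatorname{supp}Z$. Fix a metric on $V$. After shrinking the exhausting sets, choose metrics $h_i$ on $V_i$ which make the $u_i$ isometries.

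For $|x|\le1$, let $h_{i,x}$ be the metric on $\tau^*V_i$ over $B_x$ with $\Lambda F=0$ and boundary values $h_i$, given by (II). By uniqueness and Lemma 2.6, it depends continuously on $x$ in $C^\infty$. By Lemma 4.1 and (2.2), its energy is bounded independently of $i$ and $x$.

Consider any sequence $x_i\to x$. By (III), a subsequence of the $h_{i,x_i}$ has an Uhlenbeck limit $V'$ on the interior of $B_x$, under maps $u_i'$. Let $P\subset B$ consist of $0$, $x$ and the images of the bubble points. By Lemma 2.4(b), a subsequence of $u_i^{-1}u_i'$ converges off $P$ to an isomorphism $V'\to V$. By Hartogs' theorem, this map and its inverse extend across $P\setminus\{x\}$. Use it to glue $V'$ to $V|_{Y\setminus\{x\}}$, obtaining a bundle on $\mathrm{Bl}_xY$, still called $V'$, with $V'_Y=V$.

With this identification, $u_i^{-1}u_i'\to\mathbf 1$ on the interior of $B\setminus P$. Cut off the difference $u_i^{-1}u_i'-\mathbf 1$ in a spherical shell surrounding $P$, and set $u_i'=u_i$ outside it. This gives $\tau_i^*V_i\to(V',Z')$ on $\mathrm{Bl}_xY$, where $Z'$ consists of the bubble points in $B_x$, with their multiplicities, and the part of $Z$ outside $B$. The maps $u_i$ and $u_i'$ are homotopic on small spheres, so the defect $Z_W$ of Lemma 2.3 is $Z$. Hence
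$$\tau_*Z'\le Z,\qquad\text{with equality away from }x.$$

In particular, all bubble points in $B_x$ lie over $0$, and if $x\ne0$ there is exactly one. Lemma 3.1 now supplies a sequence $x_i$ for which their number is not one. For this sequence $x=0$ and $P=\{0\}$, and Lemma 3.2 gives $w(Z')<w(Z)$. Also $\tau(\operatorname{supp}Z')\cup\{p\}=\operatorname{supp}Z$. The inductive hypothesis, applied to $\tau_i^*V_i\to(V',Z')$, completes the proof. ∎

**Lemma 4.3.** *Let $W$ be a bundle on a blowup $\tilde X$ of $X$.*

(a) *If $W_X$ is stable, then $W$ is $\omega_\alpha$-stable for all sufficiently small suitable $\alpha$.*

(b) *If $W$ is a pull-back from $X$ and is $\omega_\beta$-stable, then it is $\omega_\alpha$-stable whenever $\alpha_j\le\beta_j$ for all $j$.*

**Proof:** Let $r$ be the rank of $W$, and let $G\subset W$ be a saturated subsheaf of rank $l$, with $0<l<r$. By (1.2), the $\omega_\alpha$-degrees satisfy
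$$\delta(\alpha):=\deg G-\tfrac lr\deg W=\delta(0)+\sum\alpha_jm_j,\qquad m_j=-\big(c_1(G)-\tfrac lrc_1(W)\big)\cdot e_j .$$
The map $\det G\to\Lambda^lW$ vanishes only on a finite set, so it is non-zero on every irreducible exceptional curve. This bounds the degree of $\det G$ on each such curve from above. Hence $m_j\ge-c$ for some $c\ge0$ independent of $G$. If $W$ is a pull-back, it is trivial on these curves and $m_j\ge0$. This proves (b).

For (a), fix a suitable $\beta$. By (IV), applied on $X$ and on $\tilde X$, we have $\delta(0)\le-\gamma<0$ and $\delta(\beta)\le c'$, uniformly in $G$. If $\alpha_j\le t\beta_j$ for all $j$, with $t\le1$, then
$$\delta(\alpha)\le\delta(0)+t\sum\beta_j(m_j+c)\le-(1-t)\gamma+t\Big(c'+c\sum\beta_j\Big).$$
This is negative for small $t$. ∎

**Proof of Theorem 1.3:** Apply Proposition 4.2 to $E_i\to(E,Z)$. By (2.1), $w(Z)=2k-\#S$. This gives Statements 1 and 2, together with the bundle $\tilde E$ and the maps $\tilde u_i$.

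Identify $\pi_i^*E_{\rm top}$ with $\pi^*E_{\rm top}$ by a unitary trivialisation along the family. Take any smoothly convergent sequence of metrics $\tilde h_i$ on $\tilde E$, and choose convergent isometries $\iota_i:(\tilde E,\tilde h_i)\to\pi^*E_{\rm top}$. Set
$$g_i=\iota_i\tilde u_i^{-1}.$$
Under $\iota_i$, the connection $g_i\cdot\pi_i^*A_i$ is the Chern connection of $\tilde h_i$ and $\tilde u_i^*\bar\partial_{A_i}$, so it converges. This is Statement 3.

Off $S$, the maps $g_iu_i=\iota_i(u_i^{-1}\tilde u_i)^{-1}$ converge smoothly to an isomorphism. Here the $u_i$ are the unitary gauges of (III), so Statement 4 follows. (Any other gauges in which $A_i$ converges in $C^1$ differ from these by maps having a $C^2$-convergent subsequence.)

The remaining statements concern the choice of $\tilde h_i$. For Statement 5, remove from $\tilde X$ a small open ball whose closure lies in the interior of $T$. On what remains, (II) gives $\tilde E$ an $\omega_\alpha$-Hermitian-Einstein metric. Lemma 2.6 perturbs it to Hermitian-Einstein metrics for the structures $\tilde u_i^*\bar\partial_{A_i}$. Patching these to a fixed metric inside $T$ gives the required $\tilde h_i$.

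For Statement 6, $\tilde E$ is $\omega_\alpha$-stable for all small suitable $\alpha$, by Lemma 4.3(a). For each such $\alpha$, (I) and Lemma 2.6 give convergent Hermitian-Einstein metrics $\tilde h_i$. They also show that, for large $i$, the bundle $\pi_i^*E_i$ is simple and polystable, hence stable. Fix one such vector $\beta$, and discard finitely many terms so that every $\pi_i^*E_i$ is $\omega_\beta$-stable. By Lemma 4.3(b), they are then all stable for every smaller $\alpha$.

In both statements, the finitely many terms not reached by Lemma 2.6 do not affect convergence. For them (II) or (I) applies directly, whenever $\omega_\alpha$ is a metric on $\tilde X_i$. ∎

## 5. Bundles of rank 2.

Assume now that $b_1(X)$ is even and $r=2$, and put $C_0=C(E_{\rm top})$. Lemma 3.1 will be applied to the global Hermitian-Einstein connections on the blowups. Their existence follows from the usual wall-and-chamber argument; compare [FM] and [B3, §3].

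**Lemma 5.1.** *Let $(Y,\omega)$ be a compact Gauduchon surface with $b_1(Y)$ even. There is $\varepsilon_0=\varepsilon_0(Y,\omega,C_0)>0$ such that the following hold for every blowup of $Y$, every suitable $\alpha$ with $|\alpha|<\varepsilon_0$, and every rank 2 bundle $W$ on the blowup with $C(W)\le C_0$.*

(a) *If $W_Y$ is stable, then $W$ is $\omega_\alpha$-stable.*

(b) *If $W$ is $\omega_\alpha$-semi-stable, then $W_Y$ is semi-stable.*

(c) *Suppose that the $\alpha_j$ are linearly independent over $\mathbb Q$, that $\det W$ is a pull-back, and that $W$ is a sum of two line bundles of equal $\omega_\alpha$-degree. Then both line bundles are pull-backs.*

**Proof:** Since $Y$ admits a Kähler metric, the degree is a linear function on $H^{1,1}(Y,\mathbb R)$. A class of degree zero has an anti-self-dual representative, obtained by adding a term $\sqrt{-1}\,\partial\bar\partial f$. The intersection form is therefore negative definite on such classes, and
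$$Q(\xi)=c(\deg\xi)^2-\xi^2$$
is positive definite for large $c$.

Let $N\subset W$ be a saturated line subsheaf. Write $N^2\otimes\det W^*=\pi^*M(\sum m_je_j)$, and put $\xi=c_1(M)$. The quotient $W/N$ is a line bundle tensored with an ideal of finite colength $l$, so $4C(W)=|m|^2-\xi^2+4l$. Hence
$$Q(\xi)+|m|^2\le4C_0+c(\deg M)^2 .$$
Only finitely many integral classes $\xi$ with $|\deg\xi|\le1$ satisfy this inequality. The non-zero values of $|\deg M|$ are therefore bounded away from zero. Using the inequality again, $|m|\le c'|\deg M|$ whenever $\deg M\ne0$, with $c'$ depending only on $(Y,\omega,C_0)$.

Take $\varepsilon_0=1/c'$. Then $\deg M+\sum\alpha_jm_j$ has the same sign as $\deg M$ whenever the latter is non-zero. The saturated line subsheaves of $W$ and of $W_Y$ correspond to one another, so (a) and (b) follow.

In (c), take $N$ to be a summand. Then $\deg M+\sum\alpha_jm_j=0$, which forces $\deg M=0$ and then $m=0$. Thus $N^2$ is a pull-back, and so is $N$. ∎

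Call $\alpha$ *admissible* if it is suitable, its entries are linearly independent over $\mathbb Q$, and $|\alpha|<\varepsilon_0(X,\omega,C_0)$. Let $\pi_i:Y_i\to X$ be blowups converging to $\pi:Y\to X$, and let $\alpha$ be admissible. The bundles $\pi_i^*E_i$ are $\omega_\alpha$-stable by Lemma 5.1(a), so they have Hermitian-Einstein connections of bounded energy. In the next two lemmas, $(V,Z)$ is an Uhlenbeck limit of these connections. Thus $V$ is polystable and $C(V)\le C_0$.

**Lemma 5.2.** *The bundle $V_X$ is semi-stable, $\det V=\pi^*\det E$, and there are non-zero homomorphisms in both directions between $V_X$ and $E$. If $Z=0$, then $V$ is stable.*

**Proof:** Semi-stability follows from Lemma 5.1(b). Off a finite subset of $X$, the bundles $E_i$ converge both to $E$ and to $V_X$. Lemma 2.4(a) and Hartogs' theorem give the homomorphisms.

The same argument gives non-zero maps in both directions between $\det E$ and $\det V_X$, so these line bundles are isomorphic. Also $c_1(V)\cdot e_j=c_1(\pi_i^*E_i)\cdot e_j=0$ for every $j$. Hence $\det V=\pi^*\det E$.

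Suppose that $V$ is not stable. By Lemma 5.1(c), $V=\pi^*(M_1\oplus M_2)$ with $\deg M_1=\deg M_2=\mu(E)$. One of these line bundles maps non-trivially to the polystable bundle $E$, and is therefore a direct summand of it. Comparing determinants gives $E\cong M_1\oplus M_2$. Then $C(V)=C(E)$, and so $\deg Z=k>0$. ∎

**Lemma 5.3.** *Suppose that $Z\ne0$. Along a subsequence, there are convergent one-point blowups of the $Y_i$ and an admissible $(\alpha,\varepsilon)$ such that the Hermitian-Einstein connections on the pull-backs of $E_i$ have an Uhlenbeck limit $(V',Z')$ with $w(Z')<w(Z)$.*

**Proof:** Choose $p\in\operatorname{supp}Z$, and coordinates centred at $p$ such that $B$ contains no other point of $\operatorname{supp}Z$. Choose $\varepsilon<\varepsilon_0(Y,\omega_\alpha,C_0)$ so that $(\alpha,\varepsilon)$ is admissible on $\mathrm{Bl}_xY$ and on $\mathrm{Bl}_xY_i$, for all $|x|\le1$ and all large $i$. This is possible because the centres range over a compact set.

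Let $A_{i,x}$ be the Hermitian-Einstein connection on the pull-back of $E_i$ to $\mathrm{Bl}_xY_i$. Its energy is uniformly bounded. By uniqueness and Lemma 2.6, its curvature density depends continuously on $x$. Thus every sequence $x_i\to x$ has a subsequence with an Uhlenbeck limit $(V',Z')$. By Lemmas 3.1 and 3.2, it suffices to show that every such limit satisfies
$$\tau_*Z'\le Z.$$

Put $W=V'_Y$. By Lemma 2.3, $\tau_*Z'\le Z_W$, so it is enough to prove that $Z_W\le Z$. The bundle $W$ is $\omega_\alpha$-semi-stable, by Lemma 5.1(b) applied to $(Y,\omega_\alpha)$. By Lemma 5.2, $\det W=\det V$. Let $u_i$ and $u_i'$ be the maps under which $\pi_i^*E_i$ converges to $V$ and to $W$, and put $\phi_i=u_i^{-1}u_i'$. By Lemma 2.4(a) and Hartogs' theorem, a subsequence of $\phi_i/t_i$ converges off a finite set to a non-zero holomorphic map $\phi:W\to V$.

Near any $y\in Y$ there are holomorphic frames in which the first row $f$ of $\phi$ has at most an isolated zero. To see this, consider two cases.

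- If $\det\phi\not\equiv0$, then $\det\phi$ is a non-zero section of a trivial line bundle. So $\phi$ is an isomorphism, and any frames will do.
- Otherwise the image of $\phi$ has rank one. Its double dual $N$ has degree at least $\mu(W)=\mu(V)$, because $W$ is semi-stable. Since $V$ is polystable, $N$ is a direct summand of $V$. The map $W\to N$ is onto outside a finite set, so it suffices to take a frame of $V$ whose first vector spans $N$.

On a small sphere about $y$, the first row of $\phi_i/t_i$ converges to $f$. For large $i$, the class of $\phi_i$ in $\pi_3(GL_2(\mathbb C))$ is therefore the local degree of $f$ at $y$. This degree is non-negative because $f$ is holomorphic. Since $u_i^{-1}=\phi_i\,u_i'^{-1}$, and classes in $\pi_3$ add under multiplication,
$$\operatorname{mult}_yZ=\operatorname{mult}_yZ_W+\deg_yf\ \ge\ \operatorname{mult}_yZ_W .$$
Thus $Z_W\le Z$. ∎

**Proof of Theorem 1.4:** Begin with $Y_i=X$ and $V=E$, so that $w(Z)=2k-\#S$. Apply Lemma 5.3 until $Z=0$. This takes at most $2k-\#S$ steps, and $k\le C(E_{\rm top})$ because $C(E)\ge0$. At the last stage the Hermitian-Einstein connections converge smoothly everywhere. By Lemma 5.2 their limit $\tilde E$ is stable. The same lemma gives Statement 3, since a torsion-free sheaf is semi-stable exactly when its double dual is. ∎

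## References

Numbered results in [B2] and [B3] are cited from the arXiv versions.

[B1] N. P. Buchdahl, "Hermitian-Einstein connections and stable vector bundles over compact complex surfaces", *Math. Ann.* 280 (1988) 625–648.

[B2] N. P. Buchdahl, "Sequences of stable bundles over compact complex surfaces", *J. Geom. Anal.* 9 (1999) 391–428; arXiv:alg-geom/9505005.

[B3] N. P. Buchdahl, "Blowups and gauge fields", *Pacific J. Math.* 196 (2000) 69–111; arXiv:alg-geom/9505006.

[C] X. Chen, "Bubbling of rank two bundles over surfaces", arXiv:2506.09614.

[D1] S. K. Donaldson, "Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles", *Proc. London Math. Soc.* 50 (1985) 1–26.

[D2] S. K. Donaldson, "Boundary value problems for Yang-Mills fields", *J. Geom. Phys.* 8 (1992) 89–122.

[DK] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds* (Oxford University Press, 1990).

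[F] P. M. N. Feehan, "Geometry of the ends of the moduli space of anti-self-dual connections", *J. Differ. Geom.* 42 (1995) 465–553.

[FM] R. Friedman and J. W. Morgan, "On the diffeomorphism types of certain algebraic surfaces I", *J. Differ. Geom.* 27 (1988) 297–369.

[H] J. Hersch, "Quatre propriétés isopérimétriques de membranes sphériques homogènes", *C. R. Acad. Sci. Paris Sér. A* 270 (1970) 1645–1648.

[LT] M. Lübke and A. Teleman, *The Kobayashi-Hitchin Correspondence* (World Scientific, 1995).

[LY] J. Li and S.-T. Yau, "Hermitian-Yang-Mills connection on non-Kähler manifolds", in *Mathematical Aspects of String Theory* (World Scientific, 1987).

[MTT] D. Markushevich, A. S. Tikhomirov and G. Trautmann, "Bubble tree compactification of moduli spaces of vector bundles on surfaces", arXiv:1110.6525.

[U1] K. K. Uhlenbeck, "Connections with $L^p$ bounds on curvature", *Commun. Math. Phys.* 83 (1982) 31–42.

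[U2] K. K. Uhlenbeck, "Removable singularities in Yang-Mills fields", *Commun. Math. Phys.* 83 (1982) 11–29.

[Za] X. Zhang, "Hermitian-Einstein metrics on holomorphic vector bundles over Hermitian manifolds", *J. Geom. Phys.* 53 (2005) 315–335.

[Zo] K. Zhou, "Algebraic limits of Hermitian-Yang-Mills connections on Kähler surfaces", arXiv:2610.01221.
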